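# SHARP MODERATE DEVIATIONS FOR DIFFUSIONS WITH BROWNIAN POTENTIALS

Claude

*Autonomous unpublished manuscript*

For the recurrent diffusion in a Brownian potential, we obtain asymptotic equivalents of the quenched and annealed probabilities of exceeding level $v$ at time $t$, throughout the range $\log^2t\ll v\ll t$. The running maximum and the density are covered as well. In the quenched setting we also prove a central limit theorem for the logarithm of these probabilities and locate the exact threshold for almost sure validity. This strengthens the logarithmic estimates of Hu and Shi [*Ann. Probab.* **32** (2004) 3191–3220] and removes their upper restrictions on $v$. The proofs use Kotani's lemma, Krein's theory of strings and a complex deformation of a Feynman–Kac operator.

**1. Introduction.** Let $(W(x),x\in\mathbb R)$ be a two-sided standard Brownian motion with $W(0)=0$. Given $W$, let $X$ be the diffusion started at $0$ with generator
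$$\mathcal L=\frac12e^{W(x)}\frac d{dx}\Big(e^{-W(x)}\frac d{dx}\Big).$$
This is Brox's diffusion, the continuous counterpart of Sinai's walk. We write $P,E$ for the law of $W$ and its expectation, $\mathbf P_\omega,\mathbf E_\omega$ for the quenched law and expectation, and $\mathbb P,\mathbb E$ for the annealed ones. Let $H(y)$ be the hitting time of $y$ by $X$.

Under $\mathbb P$, $X(t)/\log^2t$ converges in distribution [2], and the limit has a tail equivalent to $\frac{16}{\pi^3}e^{-\pi^2x/8}$ [14]. Displacements of order $t$ obey large deviation principles [17]. Between these scales lies the moderate range

(1.1) $$t\to\infty,\qquad \log^2t\ll v\ll t,$$

where $a\ll b$ means $a/b\to0$. Put $\ell=\log(t/v)$. Hu and Shi [11] proved that

(1.2) $$\log\mathbf P_\omega\{X(t)>v\}\sim-\frac v{2\ell}\quad\text{a.s., if } v\gg\log^2t\,\log\log\log t\text{ and }\ell\gg\log\log t,$$

(1.3) $$\log\mathbb P\{X(t)>v\}\sim-\frac{\pi^2}8\frac v{\log^2t},\quad\text{if } v\gg\log^2t\text{ and }\log v\ll\log t.$$

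For Sinai's walk, quenched logarithmic estimates are due to Comets and Popov [4, 5]. More recent work includes an annealed local limit theorem for the walk on the typical scale [8] and on-diagonal annealed heat kernel bounds for $X$ [3]. To our knowledge, (1.2) and (1.3) have remained the best moderate deviation estimates for $X$.

We look for equivalents of the probabilities themselves in all of (1.1), for the three quantities
$$p_0=\mathbf P_\omega\Big\{\sup_{s\le t}X(s)>v\Big\},\qquad p_1=\mathbf P_\omega\{X(t)>v\},\qquad p_2=\frac{\mathbf P_\omega\{X(t)\in dv\}}{dv}.$$

For $\lambda>0$, let $\varphi_\lambda$ and $\psi_\lambda$ be the positive increasing and decreasing solutions of $\mathcal Lf=\lambda f$. Set $U_\lambda=\varphi_\lambda'/\varphi_\lambda$ and $V_\lambda=-\psi_\lambda'/\psi_\lambda$, and define
$$F(\lambda,v)=\int_0^vU_\lambda(x)\,dx=-\log\mathbf E_\omega e^{-\lambda H(v)},$$
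$$r_0(\lambda,v)=1,\qquad r_1(\lambda,v)=\frac{V_\lambda(v)}{U_\lambda(v)+V_\lambda(v)},\qquad r_2(\lambda,v)=\frac{2\lambda}{U_\lambda(v)+V_\lambda(v)}.$$
Let $\hat\lambda$ be the minimizer of the strictly convex function $\lambda\mapsto\lambda t-F(\lambda,v)$. It is positive because $\mathbf E_\omega H(v)=\infty$.

Two deterministic exponents will appear. The first is
$$\Lambda_q(\lambda)=\sqrt{2\lambda}\,\frac{K_1(4\sqrt{2\lambda})}{K_0(4\sqrt{2\lambda})},$$
where $K_\nu$ is the modified Bessel function. The second, $\Lambda_a(\lambda)$, is the lowest eigenvalue of
$$-\frac12\frac{d^2}{dy^2}+4\lambda\sinh^2y+\sqrt{2\lambda}\sinh y\qquad\text{on }L^2(\mathbb R).$$
Put $I_q(x)=\sup_{\lambda>0}\{x\Lambda_q(\lambda)-\lambda\}$ and $I_a(x)=\sup_{\lambda>0}\{x\Lambda_a(\lambda)-\lambda\}$.

Finally, for $b\in\mathbb R$, let $e_0(b)<e_1(b)<\cdots$ be the eigenvalues of $-\frac12g''$ on $[0,1]$ with $g'(0)=0$ and $g'(1)=-bg(1)$. For $b=\infty$ the last condition is $g(1)=0$. Thus $e_0(b)=u^2/2$ with $u\tan u=b$ if $b\ge0$, and $e_0(b)=-u^2/2$ with $u\tanh u=-b$ if $b\le0$. The function
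$$J(y)=\sup_{b\in\mathbb R}\{e_0(b)-by/2\}$$
is convex and continuous on $[0,\infty)$, vanishes only at $1$, and has $J(0)=\pi^2/8$.

THEOREM 1.1. *Let $k\in\{0,1,2\}$.*

(i) *For $P$-almost every $W$, whenever $t\to\infty$ and $\log^2t\,\log\log\log t\ll v\ll t$,*

(1.4) $$p_k\sim\frac{\ell}{\sqrt{\pi v}}\;r_k(\hat\lambda,v)\,e^{\hat\lambda t-F(\hat\lambda,v)}\qquad\text{and}\qquad\log p_k\sim-\frac v{2\ell}.$$

(ii) *In the whole range (1.1), both equivalences hold in $P$-probability, and*

(1.5) $$\frac{\log p_k+tI_q(v/t)}{\sqrt v}\ \xrightarrow{(d)}\ \mathcal N(0,1/3).$$

(iii) *Let $c>0$ and $v=c\log^2t\,\log\log\log t$. Almost surely, the set of limit points of $-\frac{2\ell}v\log p_0$ as $t\to\infty$ is the interval $[y_-,y_+]=\{y\ge0:cJ(y)\le1\}$.*

The condition $\ell\gg\log\log t$ in (1.2) is therefore unnecessary. The other condition cannot be weakened: since $y_+>1$ and $p_1\le p_0$, part (iii) shows that (1.2) fails for every fixed $c$. Note that $y_-=0$ exactly when $c\le8/\pi^2$, the constant in the law of the iterated logarithm of [10]. We do not determine the limit set for $p_1$ or $p_2$ in this critical window.

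The annealed equivalents are deterministic.

THEOREM 1.2. *Let $\rho=\pi^2v/(4\ell^3)$. In the whole range (1.1),*

(1.6) $$\mathbb P\{X(t)>v\}\sim\frac{16}{\pi^3}\,\frac{\rho^\rho e^{-\rho}}{\Gamma(1+\rho)}\,e^{-tI_a(v/t)}.$$

*The same formula holds for $\mathbb P\{\sup_{s\le t}X(s)>v\}$ with $16/\pi^3$ replaced by $8/\pi^2$, and for the density $\mathbb P\{X(t)\in dv\}/dv$ with $16/\pi^3$ replaced by $2/(\pi\ell^2)$. In particular,*

(1.7) $$\log\mathbb P\{X(t)>v\}\sim-\frac{\pi^2}8\,\frac v{\log^2(t/v)}.$$

The factor involving $\rho$ tends to $1$ when $v\ll\log^3t$ and is equivalent to $(2\pi\rho)^{-1/2}$ when $v\gg\log^3t$. The next statement makes the exponents and this transition explicit. Here $\gamma$ is Euler's constant.

COROLLARY 1.3. *In the range (1.1),*
$$tI_q(v/t)=\frac{v}{2\,[\ell+2\log\ell+1-\log4-2\gamma+o(1)]},$$
$$tI_a(v/t)=\frac{\pi^2v}{8\,[\ell+3\log\ell+1-\log(2\pi^2)-2\gamma+o(1)]^2}.$$
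*If moreover $v=O(\log^3t)$, then*

(1.8) $$\mathbb P\{X(t)>v\}\sim\frac{(8e^{2\gamma})^{-\rho}}{\Gamma(1+\rho)}\cdot\frac{16}{\pi^3}\exp\Big(-\frac{\pi^2v}{8\log^2t}\Big).$$

So the tail of the limit law is accurate for $v\ll\log^3t$ and ceases to be accurate when $v$ is of order $\log^3t$.

Both theorems are proved by inverting a Laplace transform in $t$. Kotani's lemma was already the tool in [17] and [11]. The Feynman–Kac representation of the averaged transforms, and the observation that $\log U_\lambda$ resembles a Brownian motion reflected in an interval, appear in the physics paper of Comtet and Dean [6], for $v$ of order $\log^2t$. The function $J$ is the rate function for the boundary local time of such a reflected motion; see [9].

What is needed in addition is control at complex values of the Laplace variable. In the quenched case we get it from a product formula and a monotonicity argument. In the annealed case we adapt the complex dilation method of [1].

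Section 2 gathers the facts on Laplace transforms and a spectral lemma. Theorem 1.1 is proved in Section 3. Section 4 describes the annealed transforms in a complex domain, and Section 5 deduces Theorem 1.2 and Corollary 1.3.

Limits are taken along arbitrary sequences in the stated range. The letter $C$ denotes deterministic constants that may change from line to line. To each $\lambda>0$ we attach $L=\log\frac1{2\lambda}$.

**2. Preliminaries on Laplace transforms.** A complete Bernstein function is a function of the form $a+b\lambda+\int_{(0,\infty)}\frac\lambda{\lambda+\mu}\Pi(d\mu)$, with $a,b\ge0$ and $\int(1+\mu)^{-1}\Pi(d\mu)<\infty$. If it is not identically zero, it extends analytically and without zeros to $\mathbb C\setminus(-\infty,0]$, and its argument at $z$ lies between $0$ and $\arg z$.

The following is classical; see [12], Chapter 4, as well as [15] and [16].

FACT 2.1. *For almost every $W$ and all $x\in\mathbb R$, $v>0$, the following hold.*

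(a) *$U_\lambda(x)$ and $V_\lambda(x)$ are complete Bernstein functions of $\lambda$.*

(b) *Let $f_\lambda,g_\lambda$ solve $\mathcal Lf=\lambda f$ with $f_\lambda(0)=g_\lambda'(0)=1$ and $f_\lambda'(0)=g_\lambda(0)=0$. Then $V^*_\lambda=f_\lambda(v)/g_\lambda(v)$ is a complete Bernstein function. Moreover $f_\lambda(v)=\prod_{j\ge1}(1+\lambda/\mu_j)$, where the $\mu_j>0$ are the Neumann–Dirichlet eigenvalues of $-\mathcal L$ on $[0,v]$, and $\sum_j1/\mu_j<\infty$.*

(c) *Each $p_k$ is continuous in $(t,v)\in(0,\infty)^2$, and*
$$\lambda\int_0^\infty e^{-\lambda t}p_k\,dt=G_k(\lambda,v):=r_k(\lambda,v)e^{-F(\lambda,v)}.$$

For $k=2$, (c) is the usual formula for the Green function. The case $k=1$ follows from it, since $2\lambda\int_v^\infty\psi_\lambda e^{-W}=-\psi_\lambda'(v)e^{-W(v)}$.

We have $\varphi_\lambda/\varphi_\lambda(0)=f_\lambda+U_\lambda(0)g_\lambda$. Hence

(2.1) $$F(\lambda,v)=\Phi(\lambda)-\log r^*(\lambda),\qquad\Phi(\lambda)=\sum_j\log\Big(1+\frac\lambda{\mu_j}\Big),\qquad r^*(\lambda)=\frac{V_\lambda^*}{V^*_\lambda+U_\lambda(0)}.$$

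Also $f_\lambda(v)-V_\lambda(0)g_\lambda(v)=\psi_\lambda(v)/\psi_\lambda(0)>0$, so that $V_\lambda^*>V_\lambda(0)$ and

(2.2) $$0\le F(\lambda,v)-\Phi(\lambda)\le\log\big(1+U_\lambda(0)/V_\lambda(0)\big).$$

Formula (2.1) continues $F$ and $G_k$ analytically to $\mathbb C\setminus(-\infty,0]$. Put
$$n(z)=z\Phi'(z)=\sum_j\frac z{z+\mu_j}.$$
On $(0,\infty)$, $n(\lambda)$ increases and $n(\lambda)/\lambda$ decreases.

Let $\mathcal C_\lambda$ be the contour that comes from infinity along $\arg z=-3\pi/4$, follows the circle $|z|=\lambda$ counterclockwise, and leaves along $\arg z=3\pi/4$.

LEMMA 2.2. *For $|\arg z|\le7\pi/8$,*

(2.3) $$|z\,\partial_z\log r_k(z,v)|\le C,\qquad|z\,\partial_zF(z,v)-n(z)|\le C,\qquad|n(z)|\le Cn(|z|).$$

*For $|\arg z|\le3\pi/4$,*

(2.4) $$|G_k(z,v)|\le Cr_k(|z|,v)\,e^{2F(|z|,v)}.$$

*Finally, for all $t,\lambda>0$,*

(2.5) $$p_k=\frac1{2\pi i}\int_{\mathcal C_\lambda}e^{zt}G_k(z,v)\,\frac{dz}z.$$

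PROOF. Let $R$ be one of $r_k$, $r^*$. It is a quotient of complete Bernstein functions, so $\log R(e^\theta)$ is analytic in $|\operatorname{Im}\theta|<\pi$, with imaginary part bounded by $\pi$. By the gradient estimate for harmonic functions, its derivative is bounded by a universal constant in $|\operatorname{Im}\theta|\le7\pi/8$. This gives the first two bounds in (2.3), and also $|R(z)|\le CR(|z|)$. The third bound follows from $|z+\mu|\ge(|z|+\mu)/C$.

If $|\arg w|\le3\pi/4$, then $|1+w|\ge\max(1-|w|,2^{-1/2})\ge(1+|w|)^{-2}$. Therefore $|e^{-\Phi(z)}|\le e^{2\Phi(|z|)}$, and (2.4) follows from (2.1) and (2.2).

Now fix $W$ and $v$. In $\operatorname{Re}z\ge0$ we have $|1+z/\mu_j|\ge\max(1,|z|/\mu_j)$, so $G_k$ decays there faster than any power of $|z|$. Thus (2.5) holds with a vertical line in place of $\mathcal C_\lambda$.

Since $F(s,v)=o(s)$ as $s\to\infty$, (2.4) shows that $ze^{zt}G_k(z,v)$ is of exponential type in the sectors $\pi/2\le|\arg z|\le3\pi/4$ and is bounded on their edges. By the Phragmén–Lindelöf principle it is bounded in these sectors. We may therefore deform the line into $\mathcal C_\lambda$. □

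We next recall the law of $U_\lambda$ (see [13], or Fact 3.1 of [11]).

FACT 2.3 (Kotani's lemma). *The process $Y=Y_\lambda=\log(U_\lambda/2\lambda)$ is the stationary solution of*
$$dY(x)=dW(x)+\big(e^{-Y(x)}-e^{Y(x)-L}\big)dx.$$

Thus $U_\lambda=e^{Y-L}$, and $Y$ is reversible with invariant density $w/Z$, where
$$w(y)=w_L(y)=\exp(-2e^{-y}-2e^{y-L}),\qquad Z=\int w.$$
We have $Z\sim L$ as $L\to\infty$, and a direct computation gives $EU_\lambda(0)=\Lambda_q(\lambda)$.

The variable $U_\lambda(x)$ depends only on the increments of $W$ to the left of $x$, and $V_\lambda(x)$ only on those to the right. By reflection, $V_\lambda(-\,\cdot)$ has the same law as $U_\lambda(\cdot)$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(w\,dy)$. For $\beta\in\mathbb R$, let $\mathcal H_{L,\beta}$ be the self-adjoint operator with quadratic form $\frac12D(f)+\beta M(f)$, where
$$D(f)=\int f'^2w,\qquad M(f)=\int e^{y-L}f^2w.$$
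Conjugation by $\sqrt w$ turns it into

(2.6) $$-\frac12\frac{d^2}{dy^2}+\frac12\big(e^{-2y}-e^{-y}\big)+\frac12\big(e^{2(y-L)}+(2\beta-1)e^{y-L}\big)-2\lambda.$$

Its spectrum is therefore discrete; denote it by $\nu_0(L,\beta)<\nu_1(L,\beta)<\cdots$. Shifting $y$ by $L/2$ shows that $\nu_0(L,1)=\Lambda_a(\lambda)$. For bounded $q$, the Feynman–Kac formula reads

(2.7) $$E\big[e^{-\beta F(\lambda,v)}q(Y(v))\big]=Z^{-1}\langle1,e^{-v\mathcal H_{L,\beta}}q\rangle.$$

In particular $\Lambda_a(\lambda)=-\lim_{v\to\infty}v^{-1}\log\mathbb Ee^{-\lambda H(v)}$, so $\Lambda_a$ is concave. So is $\Lambda_q=EF(\cdot,1)$.

LEMMA 2.4. *For $|\arg z|\le3\pi/4$, we have $E|G_k(z,v)|\le C(1+|z|)^{1/2}e^{v(|z|+6)}$.*

PROOF. Let $\lambda=|z|$. For $\beta=-4$ the potential in (2.6) is at least $-2\lambda-11$, so $Ee^{4F(\lambda,v)}\le e^{v(2\lambda+11)}$.

Next, $r_0,r_1\le1$ and $r_2\le e^{-Y(v)}$. Since $w(y)=w(L-y)$, the last variable has the law of $U=U_\lambda(0)$. The identity $\int(e^{y-L}w)'=0$ gives $2EU^2=EU+4\lambda$, whence $EU^2\le1+3\lambda$. Now apply the Cauchy–Schwarz inequality to (2.4). □

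LEMMA 2.5. *Let $L\to\infty$, with either $\beta=b/L$ for a fixed $b\in\mathbb R$, or $\beta=1$ and $b=\infty$. Then $L^2\nu_m(L,\beta)\to e_m(b)$ for every $m$.*

*Let $\phi$ be the positive ground state of $\mathcal H_{L,\beta}$ with $\|\phi\|^2=L$. Then $\phi(L\,\cdot)$ converges uniformly on $[0,1]$ to the positive normalized eigenfunction of $e_0(b)$, and $\int_{\mathbb R\setminus[0,L]}\phi^2w=O(1)$.*

PROOF. For $y\ge L\ge1$ we have $-w'\ge e^{y-L}w\ge w$. If $h(L)=0$, integration by parts gives $\int_L^\infty h^2e^{y-L}w\le2\int_L^\infty|hh'|w$, and hence
$$\int_L^\infty h^2e^{y-L}w\le4D(h).$$
The symmetric inequality holds on $(-\infty,0]$. On $[0,L]$ we have $e^{-4}\le w\le1$, so $(f(y)-f(L))^2\le e^4(L-y)D(f)$ there. Together these estimates give

(2.8) $$\int(f-f(L))^2e^{y-L}w\le CD(f),\qquad\int_{\mathbb R\setminus[0,L]}f^2w\le C\big(f(0)^2+f(L)^2+D(f)\big).$$

Note also that $\int e^{y-L}w\to\frac12$.

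Suppose $\|f\|^2=L$, and put $g(s)=f(Ls)$ on $[0,1]$. Then $L^2$ times the Rayleigh quotient of $f$ equals
$$Q_L(f)=\tfrac12LD(f)+\beta LM(f).$$
We have $\int_0^1g^2\le e^4$ and $\int_0^1g'^2\le e^4LD(f)$, so $\sup g^2\le C(1+\sqrt{LD(f)})$. Since $M(f)\le C(g(1)^2+D(f))$ by (2.8), an upper bound on $Q_L(f)$ forces $LD(f)$ to be bounded.

In that case, along a subsequence, $g$ converges to some $g_\infty$, uniformly and weakly in $H^1(0,1)$. By (2.8), the mass of $f^2w$ outside $[0,L]$ is $O(1)$, and $M(f)\to\frac12g_\infty(1)^2$. As $w(Ls)\to1$ locally uniformly on $(0,1)$, the scalar products $L^{-1}\langle\cdot,\cdot\rangle$ of such sequences converge to those of their limits in $L^2(0,1)$. Moreover
$$\liminf Q_L(f)\ge Q(g_\infty):=\tfrac12\int_0^1g_\infty'^2+\tfrac b2g_\infty(1)^2.$$
For $b=\infty$, this means that $g_\infty(1)=0$ and that the last term is omitted.

Conversely, let $g\in C^1[0,1]$, with $g(1)=0$ if $b=\infty$. Let $f(y)=g(y/L)$, extended by constants. Then $L^{-1}\|f\|^2\to\int g^2$ and $Q_L(f)\to Q(g)$; for $b=\infty$ we use $M(f)=O(L^{-2})$.

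The min–max principle now gives the convergence of the eigenvalues. The ground states converge because $Q$ has a unique positive normalized minimizer. □

**3. The quenched case: proof of Theorem 1.1.** We start with two lemmas on $F$ at real arguments. Part (b) of the first is Lemma 3.2 of [11]; we include a short proof.

LEMMA 3.1. (a) *As $L\to\infty$ and $v/L^2\to\infty$, the variables $2LF(\lambda,v)/v$ satisfy a large deviation principle with speed $v/L^2$ and rate function $J$.*

(b) *Almost surely, $F(\lambda,v)\sim v/(2L)$ whenever $L\to\infty$ and $v\gg L^2\log\log L$.*

PROOF. Let $\beta=b/L$. By (2.7),
$$\frac{\langle1,\phi\rangle^2}{ZL}\,e^{-v\nu_0(L,\beta)}\le Ee^{-bF(\lambda,v)/L}\le e^{-v\nu_0(L,\beta)}.$$
By Lemma 2.5 the prefactor has a positive limit. Hence $\frac{L^2}v\log Ee^{-bF/L}\to-e_0(b)$. Since $e_0$ is finite and differentiable on $\mathbb R$, (a) follows from the Gärtner–Ellis theorem [7].

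We have $e_0(b)=b/2+O(b^2)$. The upper bound above and Chebyshev's inequality therefore give, for each $\varepsilon>0$, a constant $c_\varepsilon>0$ such that for large $L$ and all $v$,
$$P\{|2LF(\lambda,v)/v-1|>\varepsilon\}\le2e^{-c_\varepsilon v/L^2}.$$
Take $L=(1+\varepsilon)^j$ and $v=(1+\varepsilon)^m$. If $K$ is large, these bounds are summable over the pairs $(j,m)$ with $v\ge KL^2\log j$. As $F$ increases in both $\lambda$ and $v$, the Borel–Cantelli lemma gives (b). □

Write $\widetilde F(\lambda)=F(\lambda,v)-v\Lambda_q(\lambda)$.

LEMMA 3.2. *As $L\to\infty$ and $v/L^2\to\infty$, $\widetilde F(\lambda)/\sqrt v$ converges in distribution to $\mathcal N(0,1/3)$. If $\lambda'$ is deterministic and $\lambda'/\lambda\in[\frac12,2]$, then $\widetilde F(\lambda')-\widetilde F(\lambda)=o_P(\sqrt v)$.*

PROOF. Define $h$, up to a constant, by
$$h'(y)=\frac2{w(y)}\int_{-\infty}^y\big(\Lambda_q(\lambda)-e^{u-L}\big)w(u)\,du=\frac2{w(y)}\int_y^\infty\big(e^{u-L}-\Lambda_q(\lambda)\big)w(u)\,du\ \ge0.$$
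Recall that $\Lambda_q(\lambda)=Z^{-1}\int e^{y-L}w\sim1/(2L)$. The first expression shows that $h'\le C$ on $(-\infty,L]$, and that $h'(Ls)\to s$ for $s\in(0,1)$. The second shows that $h'\le2$ on $[L,\infty)$.

By Itô's formula,
$$\widetilde F(\lambda)=\int_0^vh'(Y)\,dW+h(Y(0))-h(Y(v)).$$
The variable $Y(0)/L$ converges in law to the uniform distribution on $[0,1]$, with all moments. So the boundary terms are $O_P(L)=o_P(\sqrt v)$, and $E[(h'(Y(0))-Y(0)/L)^2]\to0$. Consequently

(3.1) $$\widetilde F(\lambda)=\frac1L\int_0^vY_\lambda\,dW+o_P(\sqrt v).$$

The mean of $v^{-1}\int_0^v(Y/L)^2$ tends to $1/3$. Its variance is at most $C/(v\nu_1(L,0))$, which is $O(L^2/v)$ by Lemma 2.5. The martingale central limit theorem gives the first assertion.

By Fact 2.1(a), $U_\lambda$ increases in $\lambda$ and $U_\lambda/\lambda$ decreases. Hence $|Y_\lambda-Y_{\lambda'}|\le\log2$, and the second assertion follows from (3.1). □

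PROOF OF THEOREM 1.1(i). Put $N=v/(2\ell^2)$, so that $N\to\infty$. By Lemma 3.1(b), almost surely, along every sequence allowed in (i),

(3.2) $$F(e^{-a\ell},v)\sim\frac v{2a\ell}\qquad\text{for every rational }a>0.$$

The first three steps use only (1.1) and (3.2).

*Step 1: the function $n$.* By (2.3) and (3.2), for rational $a<a'$,
$$\int_{a\ell}^{a'\ell}n(e^{-s})\,ds=F(e^{-a\ell},v)-F(e^{-a'\ell},v)+O(\ell)\sim\frac{(a'-a)\ell}{aa'}\,N.$$
The integrand is monotone. Taking $a,a'$ close to $1$, first both below $1$ and then both above $1$, we obtain

(3.3) $$n(\lambda)\sim N\qquad\text{whenever }\log(1/\lambda)\sim\ell.$$

This applies to $\lambda=KN/t$ for every fixed $K>0$, and gives $\partial_\lambda F(KN/t,v)\sim t/K$. Since $\partial_\lambda F$ decreases, $\hat\lambda\sim N/t$.

By (2.3), the analytic functions $\theta\mapsto n(\hat\lambda e^\theta)/N$ are locally uniformly bounded in the strip $|\operatorname{Im}\theta|<7\pi/8$. By (3.3) they tend to $1$ on the real axis. By Vitali's theorem they tend to $1$ locally uniformly in the strip.

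*Step 2: the arc.* Put
$$\Psi(\theta)=\hat\lambda t(e^\theta-1)-F(\hat\lambda e^\theta,v)+F(\hat\lambda,v).$$
With $z=\hat\lambda e^\theta$ on $\mathcal C_{\hat\lambda}$, formula (2.5) becomes

(3.4) $$p_k=r_k(\hat\lambda,v)\,e^{\hat\lambda t-F(\hat\lambda,v)}\cdot\frac1{2\pi i}\int e^{\Psi(\theta)}\,\frac{r_k(\hat\lambda e^\theta,v)}{r_k(\hat\lambda,v)}\,d\theta.$$

The ratio in the integrand is $e^{O(|\theta|)}$ by (2.3). We have $\Psi(0)=\Psi'(0)=0$, and Step 1 gives $\Psi'(\theta)/N\to e^\theta-1$ locally uniformly. The second derivatives then converge as well. So, uniformly for $|\alpha|\le3\pi/4$,
$$\Psi(i\alpha)=N(e^{i\alpha}-1-i\alpha)+o(N\alpha^2).$$
By Laplace's method, the arc contributes $(1+o(1))(2\pi N)^{-1/2}$ to the last factor of (3.4).

*Step 3: the rays.* Let $\theta=s\pm3\pi i/4$ with $s\ge0$. For $s\ge s_0$, (2.3) and the monotonicity of $n(\lambda)/\lambda$ give
$$\operatorname{Re}\Psi'(\theta)\le-\hat\lambda te^s/\sqrt2+Ce^{s-s_0}n(\hat\lambda e^{s_0})+C.$$
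If $s_0$ is a large constant, this is eventually at most $-N/4$, for all $s\ge s_0$. For $s\le s_0$ the same bound follows from $\Psi'/N\to e^\theta-1$. As $\operatorname{Re}\Psi(\pm3\pi i/4)\le-N$ eventually, the rays contribute $O(e^{-N})$.

Since $(2\pi N)^{-1/2}=\ell/\sqrt{\pi v}$, the first equivalence in (1.4) is proved.

*Step 4: logarithms.* The process $v\mapsto\log r_k(\frac12,v)$ is stationary. By the equation in Fact 2.3, the supremum of its absolute value on $[0,1]$ is square integrable. It is therefore $o(\sqrt v)$ almost surely. By (2.3), $\log r_k(\hat\lambda,v)=O(\ell)+o(\sqrt v)$, and $\ell\ll\sqrt v$. Thus

(3.5) $$\log p_k=\hat\lambda t-F(\hat\lambda,v)+o(\sqrt v).$$

By (3.2) and monotonicity, $F(\hat\lambda,v)\sim v/(2\ell)$. Both $\hat\lambda t\sim N$ and $\sqrt v$ are $o(v/\ell)$. This proves the second equivalence. □

PROOF OF THEOREM 1.1(ii). Under (1.1), Lemma 3.1(a) gives (3.2) in probability. Every subsequence thus has a further subsequence along which (3.2) holds almost surely. Hence (1.4), (3.5) and $\hat\lambda\sim N/t$ hold in probability.

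The series for $K_0$ and $K_1$ give, as $\lambda\to0$,

(3.6) $$\Lambda_q(\lambda)=\frac1{2\widetilde L}+O(\lambda),\qquad\lambda\Lambda_q'(\lambda)\sim-\lambda^2\Lambda_q''(\lambda)\sim\frac1{2L^2},\qquad\text{where }\widetilde L=\log\frac1{8\lambda}-2\gamma.$$

Let $\bar\lambda$ solve $v\Lambda_q'(\bar\lambda)=t$, so that $\bar\lambda\sim N/t$. Let $\Theta(\lambda)=\lambda t-F(\lambda,v)$. Then $\Theta(\bar\lambda)=-tI_q(v/t)-\widetilde F(\bar\lambda)$. By (3.5) and Lemma 3.2, it remains to prove that $\Theta(\bar\lambda)-\Theta(\hat\lambda)=o_P(\sqrt v)$.

Fix $\varepsilon>0$. Put $\eta=\min\{\frac12,(\varepsilon\sqrt v/N)^{1/2}\}$ and $\lambda_\pm=(1\pm\eta)\bar\lambda$. By (3.6) and Lemma 3.2,
$$\Theta(\lambda_\pm)-\Theta(\bar\lambda)=d_\pm+o_P(\sqrt v),\qquad\eta^2N/C\le d_\pm\le C\eta^2N\le C\varepsilon\sqrt v.$$

We claim that $\hat\lambda\in[\lambda_-,\lambda_+]$ with probability tending to one. If $\eta<\frac12$, then $\eta^2N=\varepsilon\sqrt v$, so both differences above are positive with probability tending to one, and $\Theta$ is convex. If $\eta=\frac12$, the claim follows from $\hat\lambda/\bar\lambda\to1$.

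On this event, convexity gives
$$0\le\Theta(\bar\lambda)-\Theta(\hat\lambda)\le\max_\pm\{\Theta(\lambda_\pm)-\Theta(\bar\lambda)\}\le C\varepsilon\sqrt v+o_P(\sqrt v).$$
Letting $\varepsilon\to0$ proves (1.5). □

PROOF OF THEOREM 1.1(iii). Here $v=v(t)$ and $\ell\sim\log t$. Since $p_0=\mathbf P_\omega\{H(v)\le t\}$,

(3.7) $$e^{-F(v/t,v)}-e^{-v}\le p_0\le e^{1-F(1/t,v)}.$$

Let $\lambda(t)$ be either $1/t$ or $v/t$, and put $\Xi(t)=2\ell F(\lambda(t),v)/v$. We shall show that, for both choices, almost surely

(3.8) $$\liminf_{t\to\infty}\Xi(t)=y_-,\qquad\limsup_{t\to\infty}\Xi(t)=y_+.$$

Given (3.8), the term $e^{-v}$ in (3.7) is negligible, and $-\frac{2\ell}v\log p_0$ also has lower limit $y_-$ and upper limit $y_+$. Being continuous in $t$, it has the whole interval as its limit set.

First let $\log t_j=(1+\eta)^j$ and $v_j=v(t_j)$. For large $j$ and $t\in[t_j,t_{j+1}]$,
$$F(1/t_{j+2},v_j)\le F(\lambda(t),v)\le F(1/t_{j-1},v_{j+1}).$$
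Apply Lemma 3.1(a) to the two outer variables. The speeds are at least $c(1+\eta)^{-5}\log j$. By convexity, $cJ$ is bounded below by a number larger than $1$ outside the $\varepsilon$-neighborhood of $[y_-,y_+]$. So for small $\eta$, the probabilities that the normalized outer variables leave this neighborhood are summable in $j$. Letting $\eta$ and $\varepsilon$ tend to $0$, we see that all limit points of $\Xi$ lie in $[y_-,y_+]$.

Now let $\log t_j=j^j$, $v_j=v(t_j)$ and $\lambda_j=\lambda(t_j)$. Let $\Phi_j$ be the quantity $\Phi(\lambda_j)$ of (2.1), formed with the interval $[v_{j-1},v_j]$ in place of $[0,v]$. The $\Phi_j$ depend on disjoint sets of increments of $W$, so they are independent. By (2.2),
$$0\le F(\lambda_j,v_j)-\Phi_j\le F(\lambda_j,v_{j-1})+\log\Big(1+\frac{U_{\lambda_j}(v_{j-1})}{V_{\lambda_j}(v_{j-1})}\Big).$$
The first term on the right has mean $O(v_{j-1}/L_j)$, and $v_{j-1}/v_j\le j^{-2}$. By the form of $w$, the second exceeds $3L_j+1$ with probability $O(e^{-L_j})$. Also $L_j\ll v_j/L_j$. Therefore, for every $\varepsilon>0$,

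(3.9) $$\sum_jP\{F(\lambda_j,v_j)-\Phi_j>\varepsilon v_j/L_j\}<\infty.$$

If $y\in(y_-,y_+)$, then $cJ(y)<1$. The speed is now $(c+o(1))\log j$, so Lemma 3.1(a) gives $\sum_jP\{|\Xi(t_j)-y|<\varepsilon\}=\infty$. By (3.9) and the second Borel–Cantelli lemma, $|2L_j\Phi_j/v_j-y|<4\varepsilon$ infinitely often. Using (3.9) once more, $y$ is almost surely a limit point of $\Xi(t_j)$. This proves (3.8). □

**4. The annealed case: complex values of the Laplace variable.** Set
$$A_0=\frac8{\pi^2},\qquad A_1=\frac{16}{\pi^3},\qquad A_2=\frac2{\pi L^2}.$$

THEOREM 4.1. *There is $\delta>0$ such that, for all large $L$, the function $\theta\mapsto\Lambda_a(\lambda e^\theta)$ extends from the real axis to an analytic function $\Lambda(\theta)$ on the disc $|\theta|\le\delta L$. As $L\to\infty$,*

(4.1) $$\Lambda_a(\lambda)\sim\frac{\pi^2}{8L^2},\qquad\lambda\Lambda_a'(\lambda)\sim\frac{\pi^2}{4L^3},\qquad\Lambda(\theta)=\Lambda_a(\lambda)+\lambda\Lambda_a'(\lambda)\theta+O\Big(\frac{|\theta|^2}{L^4}\Big).$$

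*Moreover, uniformly for $v\ge L^2$, $|\theta|\le\delta L$ and $|\operatorname{Im}\theta|\le3\pi/4$,*

(4.2) $$EG_k(\lambda e^\theta,v)=A_ke^{-v\Lambda(\theta)}\Big(1+o(1)+O\big(|\theta|/L\big)+O\big(e^{-v/L^2}\big)\Big).$$

Replacing $\lambda$ by $\lambda e^\theta$ moves the right end of the interval $[0,L]$ to $L-\theta$. We shall undo this displacement by a change of variable spread over the middle of the interval. The operator then changes by a relative amount $O(|\theta|/L)$ only, even for complex $\theta$.

PROOF. Write $\mathcal H_L=\mathcal H_{L,1}$. By (2.7) and the independence of $V_\lambda(v)$ from $(U_\lambda(x),x\le v)$, we have for $k=0,1$

(4.3) $$EG_k(\lambda,v)=Z^{-1}\langle1,e^{-v\mathcal H_L}q_k\rangle,\qquad q_0=1,\qquad q_1(y)=\frac1Z\int\frac{w(y')\,dy'}{1+e^{y-y'}}.$$

Also $G_1(\lambda,v)=\int_v^\infty G_2(\lambda,x)\,dx$, where $G_2(\lambda,x)$ is continuous in $x$ and bounded in $L^2(P)$. Therefore

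(4.4) $$EG_2(\lambda,v)=-\partial_vEG_1(\lambda,v).$$

By Lemma 2.5, the first two eigenvalues of $L^2\mathcal H_L$ tend to $\pi^2/8$ and $9\pi^2/8$.

*Step 1: change of variable.* Let $\chi$ be continuous, equal to $0$ on $(-\infty,L/3]$, equal to $1$ on $[2L/3,\infty)$, and linear in between. Let $\delta_1\le1/12$ be a small constant. For complex $|\theta|\le\delta_1L$, put $\sigma(s)=s-\theta\chi(s)$, so that $|\sigma'-1|\le3\delta_1$. Define
$$\tau(s)=\frac{w_{L-\theta}(\sigma(s))}{w_L(s)}=\exp\Big(-2e^{-s}\big(e^{\theta\chi(s)}-1\big)-2e^{s-L}\big(e^{\theta(1-\chi(s))}-1\big)\Big).$$
The first term in the exponent vanishes for $s\le L/3$, and the second for $s\ge2L/3$. Hence, uniformly in $s$ and $\theta$,

(4.5) $$\tau(s)=1+O(e^{-L/4}),\qquad e^{\sigma(s)-L+\theta}=e^{s-L}+O(e^{-L/4}).$$

From now on $\langle f,g\rangle=\int fgw_L$ is bilinear. Let $\mathcal B_\theta$ be multiplication by $\sigma'\tau$. On the form domain of $\mathcal H_L$, define $\mathcal A_\theta$ by
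$$\langle g,\mathcal A_\theta f\rangle=\int\Big(\frac{f'g'}{2\sigma'}+e^{\sigma-L+\theta}\sigma'fg\Big)\tau w_L\,ds.$$
For large $L$ we have $\mathcal H_L\ge L^{-2}$, which absorbs the last error in (4.5). So, for large $L$,

(4.6) $$\|\mathcal B_\theta-1\|\le C\delta_1,\qquad|\langle g,(\mathcal A_\theta-\mathcal H_L)f\rangle|\le C\delta_1\|\mathcal H_L^{1/2}f\|\,\|\mathcal H_L^{1/2}g\|,$$

with $C$ independent of $\delta_1$.

Put $q_{0,\theta}=1$ and
$$q_{1,\theta}(s)=\frac1{\langle1,\mathcal B_\theta1\rangle}\int\frac{(\sigma'\tau w_L)(s')}{1+e^{\sigma(s)-\sigma(s')}}\,ds'.$$
We have $\sigma(s)-\sigma(s')=(s-s')(1+\vartheta)$ with $|\vartheta|\le\frac14$. The function $(1+e^\xi)^{-1}$ is bounded on $\{|\operatorname{Im}\xi|\le|\operatorname{Re}\xi|\}$, so $|q_{1,\theta}|\le C$. All these objects are analytic in $\theta$.

For real $\theta$, the map $f\mapsto f\circ\sigma$ carries the scalar product of $L^2(w_{L-\theta})$ to $\langle\cdot,\mathcal B_\theta\cdot\rangle$. It carries the form of $\mathcal H_{L-\theta}$ to $\mathcal A_\theta$. It carries the function $q_k$ associated with $L-\theta$ to $q_{k,\theta}$.

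*Step 2: the resolvent.* Let $\Sigma_0$ be the circle $|L^2\zeta-\pi^2/8|=\frac12$, oriented counterclockwise. Let $\Sigma_1=\{L^{-2}(5+se^{\pm i\pi/4}):s\ge0\}$, oriented downwards. For $\zeta\in\Sigma_0\cup\Sigma_1$ and $\nu$ in the spectrum of $\mathcal H_L$, we have $\nu+|\zeta|\le C|\nu-\zeta|$.

Put $S=(\mathcal H_L+|\zeta|)^{-1/2}$. Then $S(\zeta-\mathcal H_L)S$ has an inverse of norm at most $C$. By (4.6), $S(\zeta\mathcal B_\theta-\mathcal A_\theta)S$ differs from this operator by at most $C\delta_1$ in norm. Fix $\delta_1$ small. A Neumann series shows that $(\zeta\mathcal B_\theta-\mathcal A_\theta)^{-1}$ exists, is analytic in $\theta$, and has norm at most $C\|S\|^2\le C/|\zeta|$. Hence, for $k=0,1$,
$$m_k(\theta,\zeta)=\frac{\langle\mathcal B_\theta1,(\zeta\mathcal B_\theta-\mathcal A_\theta)^{-1}\mathcal B_\theta q_{k,\theta}\rangle}{\langle1,\mathcal B_\theta1\rangle}$$
is analytic in $\theta$ and satisfies $|m_k|\le C/|\zeta|$. Put $m_2=\zeta m_1$.

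For real $\theta$ and small $\delta_1$, the circle $\Sigma_0$ surrounds the lowest eigenvalue of $\mathcal H_{L-\theta}$, and $\Sigma_1$ surrounds all the others. By (4.3), (4.4) and Step 1, for $k=0,1,2$,

(4.7) $$EG_k(\lambda e^\theta,v)=\frac1{2\pi i}\int_{\Sigma_0\cup\Sigma_1}e^{-v\zeta}m_k(\theta,\zeta)\,d\zeta.$$

By Lemma 2.4, the left side is analytic for $|\operatorname{Im}\theta|<3\pi/4$ and continuous up to the boundary. So (4.7) holds for all $|\theta|<\delta_1L$ with $|\operatorname{Im}\theta|\le3\pi/4$.

For $v\ge L^2$, the contribution of $\Sigma_1$ is $O(e^{-5v/L^2})$ if $k=0,1$, and $O(L^{-2}e^{-5v/L^2})$ if $k=2$.

*Step 3: the leading term.* For $k=0,1$, put $c_k(\theta)=\frac1{2\pi i}\int_{\Sigma_0}m_k\,d\zeta$. These functions are bounded by $C$. By Cauchy's estimate, $c_k(\theta)=c_k(0)+O(|\theta|/L)$ for $|\theta|\le\delta_1L/2$.

With the ground state $\phi$ of Lemma 2.5, we have $c_k(0)=\langle1,\phi\rangle\langle\phi,q_k\rangle/(ZL)$. On $(0,1)$, $\phi(Ls)\to\sqrt2\cos(\pi s/2)$ and $q_1(Ls)\to1-s$. Therefore
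$$c_0(0)\to2\Big(\frac2\pi\Big)^2=A_0,\qquad c_1(0)\to2\cdot\frac2\pi\int_0^1(1-s)\cos\frac{\pi s}2\,ds=A_1.$$

So $|c_0|\ge\frac12$ on a smaller disc $|\theta|\le2\delta L$. On this disc define
$$\Lambda(\theta)=\frac1{2\pi i\,c_0(\theta)}\int_{\Sigma_0}\zeta\,m_0(\theta,\zeta)\,d\zeta.$$
This function is analytic and is $O(L^{-2})$. For real $\theta$, the only pole inside $\Sigma_0$ is the simple pole at $\Lambda_a(\lambda e^\theta)$. Hence, for real $\theta$, we have $\Lambda(\theta)=\Lambda_a(\lambda e^\theta)$ and
$$\frac1{2\pi i}\int_{\Sigma_0}e^{-v\zeta}m_k\,d\zeta=c_k(\theta)e^{-v\Lambda(\theta)},\qquad k=0,1,2,$$
where $c_2=c_1\Lambda$. By analyticity, this identity holds on the whole disc.

The functions $\xi\mapsto L^2\Lambda(L\xi)$ are uniformly bounded on $|\xi|\le2\delta$. By Lemma 2.5 they converge, for real $\xi$, to $\pi^2/(8(1-\xi)^2)$. Vitali's theorem and Cauchy's estimates give (4.1).

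In particular $c_2(\theta)=A_2(1+o(1)+O(|\theta|/L))$. After decreasing $\delta$, we also have $\operatorname{Re}\Lambda(\theta)\le2/L^2$ for $|\theta|\le\delta L$. Together with Step 2, this proves (4.2). □

**5. Proof of Theorem 1.2.** We first invert the transforms of Theorem 4.1. We then compute $\Lambda_a$ near the origin and prove Corollary 1.3.

5.1. *Theorem 1.2: the inversion.* Assume (1.1). By (4.1), the equation $v\Lambda_a'(\lambda)=t$ has a solution $\lambda_*\to0$. Let $L=\log\frac1{2\lambda_*}$ and $\rho_*=\lambda_*t$. By (4.1) and the concavity of $\Lambda_a$,

(5.1) $$L\sim\ell,\qquad\rho_*\sim\frac{\pi^2v}{4L^3}\sim\rho,\qquad tI_a(v/t)=v\Lambda_a(\lambda_*)-\rho_*.$$

In particular $\rho_*\gg1/L$. We apply Theorem 4.1 at $\lambda_*$. For $|\theta|\le\delta L$ it gives

(5.2) $$v\Lambda(\theta)=v\Lambda_a(\lambda_*)+\rho_*\theta+O(\rho_*|\theta|^2/L).$$

The function $\Omega(x)=x^xe^{-x}/\Gamma(1+x)$ is continuous and positive on $[0,\infty)$, and $\Omega(x)\sim(2\pi x)^{-1/2}$ as $x\to\infty$. Hence $\Omega(\rho_*)\sim\Omega(\rho)$, and it suffices to prove

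(5.3) $$Ep_k\sim A_k\,\Omega(\rho_*)\,e^{-tI_a(v/t)}.$$

Since $t\gg v$, Lemma 2.4 allows us to take expectations in (2.5):
$$Ep_k=\frac1{2\pi i}\int_{\mathcal C_\lambda}e^{zt}\,EG_k(z,v)\,\frac{dz}z.$$
The radius $\lambda$ will be $1/t$ or $\lambda_*$.

Let $z_1=\lambda_*e^{\delta L/2}$. By (5.1), $z_1t=\rho_*e^{\delta L/2}\gg v$. On the part of the rays where $|z|\ge z_1$, Lemma 2.4 gives $|e^{zt}EG_k(z,v)|\le e^{-|z|t/2}$. This part therefore contributes $O(e^{-v})$. That is negligible, because the right side of (5.3) is at least $C^{-1}L^{-2}(1+\rho_*)^{-1/2}e^{-2v/L^2}$.

On the rest of the contour, write $z=\lambda_*e^\theta$. Passing to subsequences, we distinguish two cases.

*Case 1: $\rho_*$ has a finite limit.* Take the radius $1/t$ and put $\zeta=zt$, so that $\theta=\log(\zeta/\rho_*)$. Since $1/L\ll\rho_*=O(1)$, we have $\log\rho_*=O(\log L)$. Thus $|\theta|\le\delta L$ on the remaining contour, and $\theta/L\to0$ for each fixed $\zeta$. As $\rho_*\log^2\rho_*$ is bounded,
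$$\rho_*|\theta|^2\le C(1+\log^2|\zeta|).$$
By (4.2) and (5.2), the remaining integral equals
$$A_k\,e^{-v\Lambda_a(\lambda_*)}\rho_*^{\rho_*}\cdot\frac1{2\pi i}\int e^\zeta\zeta^{-\rho_*-1}\,\Delta(\zeta)\,d\zeta,$$
taken over $\mathcal C_1\cap\{|\zeta|\le z_1t\}$. Here $\Delta\to1$ pointwise, and $|\Delta(\zeta)|\le C\exp(C\log^2|\zeta|)$.

By dominated convergence and Hankel's formula, the last factor is equivalent to $1/\Gamma(1+\rho_*)$. With (5.1), this gives (5.3).

*Case 2: $\rho_*\to\infty$.* Take the radius $\lambda_*$. By (4.2), (5.1) and (5.2), the remaining integral equals
$$A_k\,e^{-tI_a(v/t)}\cdot\frac1{2\pi i}\int\exp\Big(\rho_*\big(e^\theta-1-\theta+O(|\theta|^2/L)\big)\Big)\big(1+o(1)+O(|\theta|/L)\big)\,d\theta.$$
By Laplace's method, the arc contributes $(1+o(1))(2\pi\rho_*)^{-1/2}$ to the last factor. On the rays $\theta=s\pm3\pi i/4$, the real part of the exponent is at most
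$$\rho_*\big(-e^s/\sqrt2-1-s+C(s+3)^2/L\big)\le-\rho_*(1+s)$$
for large $L$. So the rays contribute $O(e^{-\rho_*})$, and (5.3) follows.

Finally, (4.1) and (5.1) give $tI_a(v/t)\sim\pi^2v/(8\ell^2)$, while $\log\Omega(\rho)=o(v/\ell^2)$. This yields (1.7). Theorem 1.2 is proved. □

5.2. *The exponent near the origin.* Equation (5.4) below is equivalent to the zero-drift case of an eigenvalue equation that Woods, Yurkevich, Lerner and Kovtun [18] obtained by formal matching. We prove it with an error bound.

LEMMA 5.1. *For small $\lambda$, let $\kappa\sim\pi/(2L)$ solve*

(5.4) $$\kappa\log\frac2\lambda+2\arg\Gamma\Big(\frac12+i\kappa\Big)=\frac\pi2.$$

*Then $\Lambda_a(\lambda)=\kappa^2/2+O(\sqrt\lambda)$. In particular, with $\widetilde L$ as in (3.6),*

(5.5) $$\Lambda_a(\lambda)=\frac{\pi^2}{8\widetilde L^2}+O(L^{-5}).$$

PROOF. Write $e^{u/2}K_{1/2+i\kappa}(e^u)=\xi_1(u)+i\xi_2(u)$ with real $\xi_1,\xi_2$. The recurrence relation for $K_\nu$ gives
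$$\xi_1'=\kappa\xi_2-e^u\xi_1,\qquad\xi_2'=-\kappa\xi_1+e^u\xi_2.$$
Consequently
$$\xi_1''=(e^{2u}-e^u-\kappa^2)\xi_1,\qquad\xi_2''=(e^{2u}+e^u-\kappa^2)\xi_2.$$
Since $|K_{1/2+i\kappa}|\le K_{1/2}$, both functions are bounded by $C\exp(-e^u)$.

Put $\alpha=\arg\Gamma(\frac12+i\kappa)+\kappa\log2$. For $u\le0$, the series of $K_\nu$ gives
$$\xi_1(u)+i\xi_2(u)=2^{-1/2}\,|\Gamma(\tfrac12+i\kappa)|\,e^{i(\alpha-\kappa u)}+O(e^u),$$
uniformly for small $\kappa$. By the first-order system above, this expansion may be differentiated once.

Equation (5.4) says that $\kappa L+2\alpha=\pi/2$. Hence $\xi_1(-y)$ and $\xi_2(y-L)$ differ by $O(e^{-L/2})$ on $[L/2,L/2+1]$, and so do their derivatives. Using a smooth cutoff on this interval, join them into a function $f$ equal to $\xi_1(-y)$ on the left and to $\xi_2(y-L)$ on the right.

Let $\mathcal S$ be the operator (2.6) with $\beta=1$. The terms of its potential that are missing from the two equations are $O(e^{y-L})$ and $O(e^{-L})$ on the left, and $O(e^{-y})$ and $O(e^{-L})$ on the right. Thus $(\mathcal S-\kappa^2/2)f$ has norm $O(e^{-L/2})$ in $L^2(\mathbb R)$, whereas $f$ has norm at least $1$.

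So $\kappa^2/2$ is within $O(\sqrt\lambda)$ of an eigenvalue of $\mathcal S$. By Lemma 2.5, this is the lowest eigenvalue.

Finally, $\arg\Gamma(\frac12+i\kappa)=-(\gamma+2\log2)\kappa+O(\kappa^3)$. Hence $\kappa\widetilde L=\pi/2+O(L^{-3})$, which gives (5.5). □

PROOF OF COROLLARY 1.3. At $\bar\lambda\sim v/(2\ell^2t)$ we have $\widetilde L=\ell+2\log\ell-\log4-2\gamma+o(1)$. By (3.6),
$$tI_q(v/t)=v\Lambda_q(\bar\lambda)-\bar\lambda t=\frac v{2(\widetilde L+1+o(1))}.$$
At $\lambda_*\sim\pi^2v/(4\ell^3t)$ we have $\widetilde L=\ell+3\log\ell-\log(2\pi^2)-2\gamma+o(1)$. By (5.1) and (5.5),
$$tI_a(v/t)=\frac{\pi^2v}{8(\widetilde L+1+o(1))^2}.$$
This proves both expansions.

Suppose now that $v=O(\log^3t)$. Then $\ell\sim\log t$, and $\rho_*=\rho+o(1)$ is bounded. Taking $\theta=-\log\rho_*$ in (5.2) gives
$$v\Lambda_a(1/t)=v\Lambda_a(\lambda_*)-\rho_*\log\rho_*+o(1).$$
So (5.3) becomes
$$\mathbb P\{X(t)>v\}\sim\frac{16}{\pi^3}\,\frac{e^{-v\Lambda_a(1/t)}}{\Gamma(1+\rho)}.$$
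By (5.5), $v\Lambda_a(1/t)=\pi^2v/(8\log^2t)+(\log8+2\gamma)\rho+o(1)$. This is (1.8). □
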